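\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amssymb,amsfonts}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\def\R{\mathbb{R}}
\def\Z{\mathbf{Z}}
\def\N{\mathbf{N}}
\def\eps{\varepsilon}
\numberwithin{equation}{section}

\begin{document}

\title{Triple correlations of dilated integer sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $a_1<a_2<\cdots$ be positive integers, and suppose that the third additive energy $E_3$ of the first $N$ terms satisfies $a_NE_3\ll N^{5-\delta}$ for some $\delta>0$. We show that $\alpha a_n \bmod 1$ has Poissonian triple correlations for almost all $\alpha$. This applies to $\lfloor n^c\rfloor$ for every $1<c<2$. For the squares, which lie exactly on the boundary, we obtain the Poisson asymptotic at $N^{\eps}$ times the mean spacing, where Technau and Walker required $N^{1/4+\eps}$. The proof combines the large sieve with a power saving for the GCD sums of the translates of a set.
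\end{abstract}

\maketitle

\section{Introduction and outline of the proof}

For a set $A\subset\N$ with $N$ elements, let $r_A(m)$ be the number of pairs $(a,b)\in A^2$ with $a-b=m$, and put
\[ E(A):=\sum_m r_A(m)^2,\qquad E_3(A):=\sum_m r_A(m)^3,\qquad \Delta(A):=\frac{(\max A)\,E_3(A)}{N^5}.\]
By a \emph{test function} we mean a compactly supported Riemann integrable function $F:\R^2\to\R$. The triple correlation of $\alpha A \bmod 1$, at $L$ times the mean spacing, is
\[ R(F;A,\alpha,L):=\frac{1}{NL^2}\sum_{\substack{a,b,c\in A\\ \text{distinct}}}\ \sum_{u,v\in\Z}F\Big(\frac NL\big(\alpha(a-b)-u\big),\frac NL\big(\alpha(b-c)-v\big)\Big).\]
Given positive integers $a_1<a_2<\cdots$, write $A_N:=\{a_1,\dots,a_N\}$. The sequence $(\alpha a_n)$ has \emph{Poissonian triple correlations} if $R(F;A_N,\alpha,1)\to\int F$ for every test function $F$. This is the behaviour of independent random points on the circle.

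The purpose of this paper is to prove the following criterion.

\begin{theorem}\label{main}
Suppose that $\Delta(A_N)\ll N^{-\delta}$ for some $\delta>0$. Then $(\alpha a_n)$ has Poissonian triple correlations for almost all $\alpha$. The set of exceptions has Hausdorff dimension at most $1-\delta/85$.
\end{theorem}

Some comments are in order.

\emph{1.} Since $E_3(A_N)\geq \max(N^3,N^6/4a_N^2)$, the hypothesis forces $N^{1+\delta}\ll a_N\ll N^{2-\delta}$. Throughout this range it is what one expects of a sequence without additive structure. In Section \ref{sec-ex} we verify it for
\begin{itemize}
\item the Piatetski-Shapiro sequences $\lfloor n^c\rfloor$, for all $1<c<2$;
\item the integers of the form $x^2+y^k$, for any fixed $k\geq 3$;
\item the integers with no digit $2$ in base $3$.
\end{itemize}
It is inherited by subsequences of relative density $N^{-o(1)}$, such as $\lfloor p^c\rfloor$ with $p$ prime, or the primes of the form $x^2+y^4$. We know of no earlier explicit sequence of subquadratic growth for which the conclusion had been proved.

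\emph{2.} The metric theory of \emph{pair} correlations is well developed. Rudnick and Sarnak \cite{rs} treated $a_n=n^d$ for $d\geq2$. Aistleitner, Larcher and Lewko \cite{all} used GCD sums to show that $E(A_N)\ll N^{3-\delta}$ suffices, and Bloom and Walker \cite{bw} weakened this to a logarithmic saving. Theorem \ref{main} is an analogue for triples of the criterion in \cite{all}. The earlier positive results for triples concern rapidly growing sequences: Rudnick and Zaharescu \cite{rz} dealt with lacunary sequences, and Lutsko, Rome and Technau \cite{lrt} with $n^d$ for large $d$. Both papers also handle higher orders. Negative results in terms of energy are due to Hauke and Zafeiropoulos \cite{hz}.

\emph{3.} For the squares we have $\Delta(A_N)\asymp1$. Building on \cite{rsz} and \cite{hb}, Technau and Walker \cite{tw} proved that in this case $R(F;A_N,\alpha,L)\to\int F$ for almost all $\alpha$ when $N^{1/4+\eps}<L<N^{1-\eps}$. Lutsko \cite{lutsko} reached the same threshold by another method. Our argument removes the exponent $\frac14$.

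\begin{theorem}\label{squares}
Let $a_n=n^2$. For almost all $\alpha$, every $\eps>0$ and every test function $F$, we have $R(F;A_N,\alpha,L)\to\int F$ as $N\to\infty$, uniformly for $N^{\eps}\leq L\leq N$.
\end{theorem}

\noindent We do not reach $L=1$ for the squares, and we prove nothing about correlations of order four or more. In particular, the Rudnick--Sarnak conjecture on the gap distribution of $\alpha n^2$ is not settled here.

\emph{4.} One cannot take $\delta=0$ in Theorem \ref{main}. If $a_n=n$ then $\Delta(A_N)\asymp1$. For any $\alpha$, Dirichlet's theorem gives $d\leq N/3$ with $\|d\alpha\|\leq 3/N$. The triples $(b+d,b,b-d)$ then show that $R(F;A_N,\alpha,1)\geq\frac13$ when $F$ is the indicator function of the segment $\{(s,s):|s|\leq3\}$, although $\int F=0$.\\

\emph{Notation.} We write $e(x)=e^{2\pi ix}$, $\|x\|$ for the distance from $x$ to $\Z$, and $\tau$ for the divisor function. Norms of functions of $\alpha$ are taken on $\R/\Z$, and norms of weights are taken with counting measure. The letter $\eps$ denotes an arbitrarily small positive number. Implied constants may depend on $\eps$, on $F$, and on any fixed sequence under discussion. The \emph{height} of a pair of nonzero integers is
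\[ H(m,n):=\frac{\max(|m|,|n|)}{\gcd(m,n)}.\]

\emph{Outline.} The usual approach is to bound the variance of $R$ in $\alpha$. For triples this meets an obstruction noticed in \cite[Section 4]{rs}: a tiny set of $\alpha$ can dominate the second moment. We separate the responsible terms and estimate them in $L^1$ only. For the other terms we forget that the pairs $(a-b,b-c)$ come from a sequence, and prove an inequality for arbitrary weights.

For $0<w\leq1$ and nonzero integers $m,n$, put
\[ \Phi_{m,n}(\alpha):=\sum_{u,v\in\Z}F\Big(\frac{\alpha m-u}{w},\frac{\alpha n-v}{w}\Big).\]

\begin{proposition}\label{sieve}
Let $F$ be smooth and compactly supported, let $X\geq2$, and let $\rho$ be a function supported on the pairs of integers with $1\leq|m|,|n|\leq X$. Then
\[ \Big\|\sum_{m,n}\rho(m,n)\Big(\Phi_{m,n}-w^2\!\int\! F\Big)\Big\|_1\ll X^{\eps}(w^3X)^{1/2}\|\rho\|_2+w\sum_{m,n}\frac{|\rho(m,n)|}{H(m,n)}.\]
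\end{proposition}

The idea is that, for coprime $m$ and $n$, the function $\Phi_{m,n}$ lives near the first few multiples of a single fraction $\bar n/m$. Different pairs give well-spaced fractions, so the large sieve applies.

In our application the last sum becomes
\[ G(A):=\sum_{\substack{a,b,c\in A\\ \text{distinct}}}\frac{\gcd(a-b,b-c)}{\max(|a-b|,|b-c|)},\]
which adds up the GCD sums of the translates $A-b$. Bounding it is an extremal problem of the type considered by Green and Walker \cite{gw}. Their theorem, applied to dyadic pieces of a translate of $A\subset[1,X]$, shows that the translate contains $O(X^\eps NH)$ pairs of height at most $H$. Hence $G(A)\ll X^\eps N^2$. This is sharp for an interval, but at $L=1$ we need $G(A)=o(N^2)$. The second ingredient is therefore an inverse theorem: near-equality forces large additive energy.

\begin{proposition}\label{gcd}
Let $A\subset[1,X]$ be a set of $N\geq3$ integers, and write $E(A)=N^3/K$. Then $G(A)\ll X^\eps N^2K^{-1/8}$.
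\end{proposition}

The two propositions are proved in Sections \ref{sec-sieve} and \ref{sec-gcd}, and are combined in Section \ref{sec-end}.

\section{A large sieve for pairs of dilates}\label{sec-sieve}

We use the large sieve in its dual form \cite{mv}. If the points $\theta_i\in\R/\Z$ are $\kappa$-separated and $I$ is a set of consecutive integers, then
\begin{equation}\label{ls} \sum_{r\in I}\Big|\sum_i c_ie(r\theta_i)\Big|^2\leq(|I|+\kappa^{-1})\sum_i|c_i|^2.\end{equation}
The following lemma is the main case of Proposition \ref{sieve}.

\begin{lemma}\label{dyadic}
Let $F$ be smooth and compactly supported, let $M\geq1$ be an integer, and let $\sigma$ be supported on the coprime pairs $(m,n)$ with $M\leq m<2M$ and $1\leq|n|\leq m$. Then
\[ \Big\|\sum_{m,n}\sigma(m,n)\Big(\Phi_{m,n}-w^2\!\int\! F\Big)\Big\|_1\ll M^{\eps}(w^3M)^{1/2}\|\sigma\|_2+\frac wM\|\sigma\|_1.\]
\end{lemma}

\begin{proof}
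For such a pair, choose $\bar n$ with $n\bar n\equiv1\pmod m$ and set $\theta_{m,n}:=\bar n/m$. We sort the terms of $\Phi_{m,n}$ by the determinant $j:=nu-mv$. The pairs $(u,v)$ with a given $j$ correspond bijectively to the integers $u=j\bar n+tm$ with $t\in\Z$, and they satisfy
\[ \alpha m-u=m(\alpha-j\theta_{m,n}-t),\qquad \alpha n-v=\frac nm(\alpha m-u)+\frac jm.\]
Therefore
\begin{equation}\label{lines}
\Phi_{m,n}(\alpha)=\sum_{j\in\Z}\sum_{t\in\Z}f_j\Big(\frac mw(\alpha-j\theta_{m,n}-t)\Big),\qquad f_j(s):=F\Big(s,\frac{ns}m+\frac j{mw}\Big).
\end{equation}
Let $\Psi_{m,n}$ be the part of \eqref{lines} with $j\neq0$. Its Fourier coefficients are
\begin{equation}\label{coeff}
\widehat\Psi_{m,n}(h)=\frac wm\sum_{j\neq0}e(-hj\theta_{m,n})\int_\R f_j(s)e\Big(-\frac{hws}{m}\Big)\,ds.
\end{equation}

\emph{The term $j=0$ and the mean.} We have
\[ \|\Phi_{m,n}-\Psi_{m,n}\|_1\leq\frac wm\int|f_0|\ll \frac wM.\]
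Next, the function $J(y):=\int F(s,ns/m+y)\,ds$ has compact support, integral $\int F$ and total variation $O(1)$. Comparing a Riemann sum with the integral gives
\[ \widehat\Psi_{m,n}(0)=\frac wm\sum_{j\neq0}J\Big(\frac j{mw}\Big)=w^2\int F+O\Big(\frac wM\Big).\]
These two errors contribute $O(w\|\sigma\|_1/M)$. By the Cauchy--Schwarz inequality and Parseval's identity, it remains to show that
\begin{equation}\label{goal}
V:=\sum_{h\neq0}\Big|\sum_{m,n}\sigma(m,n)\widehat\Psi_{m,n}(h)\Big|^2\ll w^3M^{1+2\eps}\|\sigma\|_2^2.
\end{equation}

\emph{Separation of variables.} Fix a smooth function $\chi$ which equals $1$ on $[1,2]\times[-1,1]$ and is supported in $[\frac12,3]\times[-2,2]$. Then
\[ P(y,s,\mu,\nu):=\chi(\mu,\nu)F(\mu s,\mu\nu s+y/\mu)\]
is smooth and compactly supported on $\R^4$, and depends only on $F$. Let $\widehat P(y,z,\xi)$, where $\xi=(\xi_1,\xi_2)$, be its Fourier transform in the last three variables. There is a constant $C\geq1$ such that $\widehat P$ vanishes for $|y|>C$, and
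\begin{equation}\label{decay} \widehat P(y,z,\xi)\ll(1+|z|)^{-2}(1+|\xi|)^{-3}.\end{equation}
In \eqref{coeff}, put $\mu=m/M$ and $\nu=n/m$, replace $s$ by $\mu s$, and apply Fourier inversion in $(\mu,\nu)$. This gives
\[ \sum_{m,n}\sigma(m,n)\widehat\Psi_{m,n}(h)=\frac wM\int_{\R^2}\sum_{j\neq0}\widehat P\Big(\frac j{Mw},\frac{hw}M,\xi\Big)S_\xi(hj)\,d\xi,\]
where
\[ S_\xi(r):=\sum_{m,n}\sigma(m,n)\,e\Big(\frac{\xi_1m}M+\frac{\xi_2n}m\Big)e(-r\theta_{m,n}).\]
By \eqref{decay}, Minkowski's inequality in $\xi$ and the Cauchy--Schwarz inequality in $j$,
\begin{equation}\label{afterCS}
V\ll\frac{w^2}{M^2}\cdot Mw\cdot\sup_\xi\sum_{h\neq0}\ \sum_{1\leq|j|\leq CMw}\Big(1+\frac{|h|w}M\Big)^{-4}|S_\xi(hj)|^2.
\end{equation}

\emph{The large sieve.} Put $r=hj$. For the terms in \eqref{afterCS} we have $|h|w/M\geq|r|/CM^2$. Each $r\neq0$ occurs at most $2\tau(|r|)\ll M^{2\eps}(1+|r|/M^2)$ times. Hence
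\begin{equation}\label{rsum}
V\ll w^3M^{-1+2\eps}\sup_\xi\sum_{r\in\Z}\Big(1+\frac{|r|}{M^2}\Big)^{-3}|S_\xi(r)|^2.
\end{equation}
The points $\theta_{m,n}$ are reduced fractions with denominators less than $2M$, so distinct ones are $(2M)^{-2}$-separated in $\R/\Z$. Each point determines $m$ and $n\bmod m$, and so arises from at most two pairs. By \eqref{ls}, the sum of $|S_\xi(r)|^2$ over any $M^2$ consecutive integers is $O(M^2\|\sigma\|_2^2)$, uniformly in $\xi$. Inserting this in \eqref{rsum} proves \eqref{goal}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{sieve}]
Interchanging $m$ and $n$, or changing both of their signs, amounts to the same change of variables in $F$. After splitting $\rho$ into four parts, we may therefore assume that it is supported where $m\geq|n|$.

Let $\rho_{g,M}$ be the restriction of $\rho$ to the pairs with $\gcd(m,n)=g$ and $M\leq m/g<2M$, where $M$ is a power of two and $gM\leq X$. For these pairs $H(m,n)\asymp M$ and $\Phi_{m,n}(\alpha)=\Phi_{m/g,n/g}(g\alpha)$. Since $\alpha\mapsto g\alpha$ preserves Lebesgue measure on $\R/\Z$, Lemma \ref{dyadic} bounds the contribution of $\rho_{g,M}$ by
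\[ \ll X^\eps(w^3M)^{1/2}\|\rho_{g,M}\|_2+w\sum_{m,n}\frac{|\rho_{g,M}(m,n)|}{H(m,n)}.\]
Now sum over $g$ and $M$, using
\[ \sum_{g,M}M^{1/2}\|\rho_{g,M}\|_2\leq\Big(\sum_{g,M}M\Big)^{1/2}\|\rho\|_2\ll(X\log X)^{1/2}\|\rho\|_2.\qedhere\]
\end{proof}

\section{GCD sums of translates}\label{sec-gcd}

We now prove Proposition \ref{gcd}. A \emph{triple} will mean three elements $a<b<c$ of $A$, and its \emph{length} is $(c-a)/\gcd(b-a,c-b)$. Let $T(H)$ be the number of triples of length at most $H$.

However the three elements are ordered, the height of the two successive differences is at least half the length. So $G(A)\ll\sum T(H)/H$, where $H$ runs over the powers of two in $[2,2X]$. It suffices to prove that
\begin{equation}\label{Tgoal} T(H)\ll X^\eps HN^2K^{-1/8}\end{equation}
for these $H$.

Short triples are controlled by the energy. A triple of length at most $H$ satisfies $sa+rc=(r+s)b$ for some positive integers $r,s$ with $r+s\leq H$. With $S(\theta):=\sum_{a\in A}e(a\theta)$, the number of solutions of one such equation is
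\[ \int_0^1S(s\theta)S(r\theta)\overline{S((r+s)\theta)}\,d\theta\leq\|S\|_4^2\|S\|_2=N^2K^{-1/2}.\]
Thus for every positive integer $H$ we have
\begin{equation}\label{short} T(H)\leq H^2N^2K^{-1/2}.\end{equation}
Since $K\geq1$, we may fix an integer $k$ with $K^{1/8}\leq k\leq2K^{1/8}$. For $H\leq k$, the bound \eqref{Tgoal} follows from \eqref{short}.

Suppose then that $H>k$. We show that many long triples give rise to many short ones, by an averaging argument of the kind introduced by Varnavides \cite{varn}. A \emph{segment of difference $g$} is a progression
\[ Q=\{x+g(iH+t):0\leq t<2H\},\qquad 0\leq x<g,\quad i\in\Z.\]
Every integer lies in exactly two segments of difference $g$. Every triple of length at most $H$ lies in a segment whose difference is $\gcd(b-a,c-b)$. Writing $n(Q):=|A\cap Q|\leq2H$, we deduce that
\begin{equation}\label{cover} T(H)\leq\sum_Q\binom{n(Q)}3,\end{equation}
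the sum being over segments of all differences.

Put $D:=\max_{m\leq X}\tau(m)\ll X^\eps$. Two distinct elements of $A$ lie in at most $2D$ common segments, so $\sum_Qn(Q)(n(Q)-1)\leq2DN^2$. Call $Q$ \emph{rich} if $n(Q)\geq12H/k$. The segments which are not rich then contribute
\begin{equation}\label{poor} \ll DHN^2/k\ll DHN^2K^{-1/8}\end{equation}
to \eqref{cover}.

Let $Q$ be a rich segment of difference $g$, and let $1\leq d\leq H/k$. Split $Q$ into $d$ progressions of difference $dg$, and cut each of these into blocks of $k$ consecutive terms, the last block possibly being shorter. The number of blocks is at most
\[ \frac{2H}k+d\leq\frac{3H}k\leq \frac{n(Q)}4.\]
A block with $n'$ elements of $A$ contains at least $n'-2$ triples, and all of them have length at most $k$. Hence $Q$ contains at least $n(Q)/2$ triples of length at most $k$ for which $dg$ divides $c-a$.

There are at least $H/2k$ choices of $d$. A given triple is counted for at most $2D^2$ pairs $(Q,d)$, because $g$ and $d$ both divide $c-a$. Therefore
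\[ \frac H{4k}\sum_{Q\text{ rich}}n(Q)\leq2D^2T(k).\]
By \eqref{short}, the rich segments contribute
\[ \ll H^2\sum_{Q\text{ rich}}n(Q)\ll D^2Hk\,T(k)\leq D^2Hk^3N^2K^{-1/2}\ll D^2HN^2K^{-1/8}\]
to \eqref{cover}. Together with \eqref{poor} this gives \eqref{Tgoal}, and Proposition \ref{gcd} follows.

\section{Completing the proof}\label{sec-end}

The two propositions give a mean value estimate for an arbitrary finite set.

\begin{proposition}\label{finite}
Let $A\subset\N$ have $N\geq3$ elements, and put $X=\max A$ and $\Delta=\Delta(A)$. If $F$ is smooth and compactly supported and $\max(\frac12,\Delta)\leq L\leq N$, then
\[ \int_0^1\Big|R(F;A,\alpha,L)-\int F\Big|\,d\alpha\ll X^\eps\Big(\frac\Delta L\Big)^{1/16}.\]
\end{proposition}

\begin{proof}
Take $w=L/N$. Let $\rho(m,n)$ count the distinct $a,b,c\in A$ with $a-b=m$ and $b-c=n$, so that $NL^2R=\sum\rho(m,n)\Phi_{m,n}$. Then $\|\rho\|_1=N^3+O(N^2)$. Two triples give the same pair $(m,n)$ exactly when $a-a'=b-b'=c-c'$, so $\|\rho\|_2^2\leq E_3(A)$. Propositions \ref{sieve} and \ref{gcd} now bound the integral by
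\[ \ll\frac1N+X^\eps\Big(\frac\Delta L\Big)^{1/2}+\frac{X^\eps}L\Big(\frac{E(A)}{N^3}\Big)^{1/8}.\]
The Cauchy--Schwarz inequality gives $E(A)^2\leq N^2E_3(A)$. Since $X\geq N$, it follows that
\begin{equation}\label{EvsDelta} E(A)\leq N^3\Delta^{1/2}.\end{equation}
Also $\Delta\geq X/N^2\geq1/N$, so $1/N\leq(\Delta/L)^{1/2}$. Each of the three terms is therefore acceptable.
\end{proof}

We pass to almost all $\alpha$ by the customary use of a sparse sequence of scales, as in \cite{rs} and \cite{all}.

\begin{theorem}\label{general}
Let $0\leq\lambda\leq1$ and $\delta>0$, and suppose that $\Delta(A_N)\ll N^{\lambda-\delta}$. Then for all $\alpha$ outside a set of Hausdorff dimension at most $1-\delta/85$, and for every test function $F$, we have $R(F;A_N,\alpha,L)\to\int F$ uniformly for $N^\lambda\leq L\leq N$.
\end{theorem}

\begin{proof}
Note first that $a_N\leq N^2\Delta(A_N)\ll N^3$. Any test function can be squeezed between two linear combinations of indicator functions of closed rational rectangles (possibly degenerate) whose integrals are arbitrarily close. So it is enough to fix such a rectangle $B$ and a rational $\eta\in(0,\frac12)$, and to show that outside a set of the stated dimension we have
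\begin{equation}\label{rect} R(1_B;A_N,\alpha,L)=|B|+O_B(\eta)\end{equation}
for all large $N$ and all $L\in[N^\lambda,N]$.

Choose $\gamma\in(0,\eta)$ and smooth compactly supported functions $F^\pm\geq0$ such that $|\int F^\pm-|B||\leq\eta$ and
\begin{equation}\label{sandwich} F^-(ty+z)\leq1_B(y)\leq F^+(ty+z)\end{equation}
whenever $y,z\in\R^2$, $(1+\gamma)^{-1}\leq t\leq1$ and $|z|\leq\gamma$. Put $N_i:=\lceil(1+\gamma)^i\rceil$ and $W:=\{(1+\gamma)^{-l}:l\in\Z_{\geq0}\}$. Let $\Omega_i\subset\R/\Z$ be the set of $\alpha$ for which
\[ \Big|R(F^\pm;A_{N_i},\alpha,N_iw')-\int F^\pm\Big|>\eta\]
for some choice of sign and some $w'\in W$ with $w'\geq\frac12N_i^{\lambda-1}$. There are $O_\gamma(\log N_i)$ such $w'$. By Proposition \ref{finite} and Markov's inequality, $\Omega_i$ has measure $O_{B,\eta}(N_i^{-\delta/17})$.

Divide $\R/\Z$ into $N_i^5$ equal arcs, and let $\Omega_i^*$ be the union of those contained in $\Omega_i$. There are $O_{B,\eta}(N_i^{5-\delta/17})$ of these. Since $N_i$ grows geometrically, the set of $\alpha$ lying in infinitely many $\Omega_i^*$ has Hausdorff dimension at most $1-\delta/85$. Take $\alpha$ outside this set.

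Given a large $N$ and $L\in[N^\lambda,N]$, put $w=L/N$. Choose $i$ with $N_i\leq N\leq N_{i+1}$, and choose $w'\in W$ with $w\leq w'\leq(1+\gamma)w$. Then $w'\geq N_{i+1}^{\lambda-1}\geq\frac12N_i^{\lambda-1}$.

As $\alpha\notin\Omega_i^*$, there is some $\alpha'\notin\Omega_i$ within $N_i^{-5}$ of $\alpha$. For $a,b\in A_{N_i}$ we have $|\alpha-\alpha'||a-b|/w'\ll1/N_i$, so we may apply \eqref{sandwich} term by term with $t=w/w'$. Discarding the triples which are not in $A_{N_i}$, we obtain
\[ N^3w^2R(1_B;A_N,\alpha,L)\geq N_i^3w'^2R(F^-;A_{N_i},\alpha',N_iw')\geq N_i^3w'^2(|B|-2\eta).\]
The same reasoning with $F^+$ and $N_{i+1}$ gives the upper bound $N_{i+1}^3w'^2(|B|+2\eta)$. Both $N_{i+1}/N_i$ and $w'/w$ are $1+O(\eta)$, so \eqref{rect} follows.
\end{proof}

Theorem \ref{main} is the case $\lambda=0$. For the squares, $r_{A_N}(m)\leq\tau(|m|)$ when $m\neq0$. Hence $E_3(A_N)=N^3+O(N^{2+\eps})$ and $\Delta(A_N)\ll1$. Taking $\lambda=\delta=1/q$ for $q=1,2,\dots$ proves Theorem \ref{squares}.

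\section{Examples and further remarks}\label{sec-ex}

We first justify the examples given in the introduction.

\begin{proposition}\label{examples}
Each of the following sequences satisfies $\Delta(A_N)\ll N^{-\delta}$ for some $\delta>0$:
\begin{enumerate}
\item $\lfloor n^c\rfloor$, where $1<c<2$;
\item the integers $x^2+y^k$ with $x,y\in\N$, where $k\geq3$ is fixed;
\item the positive integers whose digits in base $3$ are all $0$ or $1$;
\item any subsequence of one of these which contains $N^{1-o(1)}$ of its first $N$ terms.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Robert and Sargos \cite[Theorem 2]{ros} proved that the number of quadruples of integers in $(M,2M]$ with $|n_1^c+n_2^c-n_3^c-n_4^c|\leq\kappa M^c$ is $\ll M^{2+\eps}+\kappa M^{4+\eps}$. Take $\kappa=2M^{-c}$ and sum over dyadic ranges, using the triangle inequality in $L^4$. This gives $E(A_N)\ll N^{4-c+\eps}$.

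Put $\eta:=\frac16\min(c-1,2-c)$. We claim that
\begin{equation}\label{rbound} r_{A_N}(m)\ll N^{1-\eta}\qquad(m\geq1).\end{equation}
Granting this, we have $E_3(A_N)\ll N^3+N^{1-\eta}E(A_N)$, and so $\Delta(A_N)\ll N^{c-2}+N^{-\eta+\eps}$, as required.

To prove \eqref{rbound}, consider the solutions $y<x\leq N$ of $\lfloor x^c\rfloor-\lfloor y^c\rfloor=m$. They satisfy $|x^c-y^c-m|<1$, and $x$ is a strictly increasing function of $y$. At most $N^{1-\eta}$ of them have $y\leq N^{1-\eta}$. For fixed $u$, the function $y\mapsto(y+u)^c-y^c$ has derivative $\gg uN^{c-2}$, so there are $O(1+N^{2-c}/u)$ solutions with $x-y=u$. Thus $O(N^{1-\eta})$ solutions have $x-y\leq N^{1-\eta}$.

Suppose that $Z\geq N^{1-\eta}+1$ solutions remain, with $N$ large, and list them in increasing order. At least half of the differences $(p,q)$ between consecutive solutions satisfy $p+q\leq4N^\eta$. Fix such a difference, and let $(x,y)$ be a solution which is followed by $(x+p,y+q)$. We subtract the two relations and use Taylor's theorem, whose remainder is $O(N^{2\eta+(1-\eta)(c-2)})=O(1)$. This gives $px^{c-1}-qy^{c-1}=O(1)$, and hence $(y/x)^{c-1}=p/q+O(x^{1-c})$. Raising to the power $c/(c-1)$, and noting that $(y/x)^c=1-mx^{-c}+O(x^{-c})$, we find that
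\[ mx^{-c}=1-(p/q)^{c/(c-1)}+O(N^{(1-\eta)(1-c)}).\]
Now $m>(x-y)^c-1\gg N^{c(1-\eta)}$, so the derivative of $mx^{-c}$ has size $\gg N^{-1-c\eta}$ for $x\leq N$. Therefore $x$ is confined to an interval of length $O(N^{2-c+3\eta})$. Summing over $(p,q)$ gives $Z\ll N^{2-c+5\eta}\leq N^{1-\eta}$, which proves \eqref{rbound}.

(2) Put $X=a_N$ and $Y=X^{1/k}$. There are $\asymp X^{1/2}Y$ pairs $(x,y)$ with $x^2+y^k\leq X$. By the divisor bound, the equation $x^2-x'^2=y'^k-y^k$ has $\ll X^{1/2}Y+X^\eps Y^2\ll X^{1/2}Y$ solutions in this range. The Cauchy--Schwarz inequality then gives $N\asymp X^{1/2}Y$.

For $m\neq0$, apply the divisor bound to $x^2-x'^2=m-y^k+y'^k$. This gives $r_{A_N}(m)\ll X^\eps Y^2$, except for the at most $Y^2$ values $m=y^k-y'^k$. For those values there is an additional term $O(X^{1/2+\eps})$. Hence $E_3(A_N)\ll N^3+X^\eps(XY^6+X^{3/2}Y^2)$, and
\[ \Delta(A_N)\ll X^\eps(Y^{-2}+YX^{-1/2}).\]
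This is a power saving because $k\geq3$.

(3) Suppose that $2^{l-1}\leq N<2^l$. Then $A_N$ is contained in the set of all $\sum_{i<l}d_i3^i$ with $d_i\in\{0,1\}$. By the uniqueness of balanced ternary expansions, this set has $E_3=(2^3+1+1)^l$. Therefore $\Delta(A_N)\ll(30/32)^l$.

(4) If $A'\subset A$ then $\Delta(A')\leq(|A|/|A'|)^5\Delta(A)$.
\end{proof}

The primes of the form $x^2+y^4$ fall under (4), by the theorem of Friedlander and Iwaniec \cite{fi} that there are $X^{3/4-o(1)}$ of them up to $X$.

Theorem \ref{main} determines the distribution of small gaps to first order. Under its hypothesis, let $\Gamma_N(s)$ be the proportion of the gaps between the points $\alpha a_1,\dots,\alpha a_N \bmod 1$ which are at most $s/N$. Then for almost all $\alpha$ and all $s>0$,
\[ s-\tfrac12s^2+o(1)\leq\Gamma_N(s)\leq s+o(1),\]
in agreement with the exponential law $1-e^{-s}$. To see this, let $U_n$ count the points in $(\alpha a_n,\alpha a_n+s/N]$, so that $U_n-\binom{U_n}2\leq1_{U_n\geq1}\leq U_n$. By \eqref{EvsDelta}, the criterion of \cite{all} applies, and the average of $U_n$ tends to $s$. By Theorem \ref{main}, the average of $U_n(U_n-1)$ tends to $s^2$.

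Theorem \ref{squares} can be restated in the form used in \cite{tw}. Let $U$ be the number of $n\leq N$ for which $\alpha n^2\bmod1$ lies in a uniformly random arc of length $L/N$. Then
\[ \mathbb E\,U(U-1)(U-2)=L^3R(F;A_N,\alpha,L),\qquad F(s,t):=\big(1-\max(|s|,|t|,|s+t|)\big)_+,\]
and $\int F=1$. Since $\mathbb EU^2\leq(\mathbb EU^3)^{2/3}$, we conclude that for almost all $\alpha$ we have $\mathbb EU^3=(1+o(1))L^3$, uniformly for $N^\eps\leq L\leq N$.

Finally, quadratic growth is a real barrier for Proposition \ref{sieve}. Take $w=1/N$ and $X=N^2$, and let $F$ be supported in $[-1,1]^2$ with $\int F=1$. Let $\rho$ be the indicator function of the pairs $(m,n)$ with $X-N/4<m\leq X$ and $1\leq n\leq X$. Then $\|\rho\|_1\asymp\|\rho\|_2^2\asymp N^3$, exactly as for the squares, and the GCD term in the proposition is only $O(N^\eps)$. However, $\sum\rho(m,n)\Phi_{m,n}$ vanishes outside a set of measure $\frac12+o(1)$, while the expected main term has order $N$. To go beyond Theorem \ref{main} by this route, one must use more about the differences of the sequence than their multiplicities and GCDs.

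\end{document}
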